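\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oc}{\mathrm{1c}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Gaussian beams and the scattering map]{Determining potentials from the Schr\"odinger scattering map with a Gaussian beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jia proved that two time-dependent Schr\"odinger operators on the same curved space, satisfying a convexity condition, have equal potentials if their scattering maps or their Poisson operators differ by a compact operator at a critical order. We give a short proof of both statements. An explicit Gaussian beam and the $L^2$ energy inequality take the place of the calculi of Fourier integral operators. The proof leads to the unweighted geodesic X-ray transform, and shows that the scattering map also determines complex potentials.
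\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The set up and the main results}

This article gives an elementary proof of the uniqueness theorems in \cite{Jia}. They concern the operators
\[
P_j=D_t+\Delta_{g(t)}+V_j(t,z),\qquad j=1,2,\qquad (t,z)\in\R\times\R^n,
\]
where $D_t=-i\partial_t$ and $\Delta_{g(t)}$ is the positive Laplacian of a smooth family of non-trapping metrics. The potentials are smooth and may be complex. We fix $R,T>0$ such that $V_1$, $V_2$ and $g-g_0$ vanish whenever $|z|\ge R$ or $|t|\ge T$, where $g_0$ is the Euclidean metric. The free operator is $P_0=D_t+\Delta_{g_0}$.

A solution $u\in C(\R;L^2(\R^n))$ of $P_ju=0$ is a free solution for $|t|\ge T$. With the convention $\hat u(t,\zeta)=\int e^{-iz\cdot\zeta}u(t,z)\,dz$, there are therefore $f_\pm\in L^2(\R^n)$ such that
\begin{equation}\label{eq:data}
\hat u(t,\zeta)=e^{-it|\zeta|^2}f_\pm(\zeta),\qquad \pm t\ge T .
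\end{equation}
By the formula for the free propagator, these are the profiles in the expansion
\[
u\sim(4\pi it)^{-n/2}e^{i|z|^2/4t}f_\pm(z/2t),\qquad t\to\pm\infty .
\]
The \emph{scattering map} and the \emph{Poisson operators} of $P_j$ are
\[
S_j:f_-\mapsto f_+,\qquad \Poi^{(j)}_\pm:f_\pm\mapsto u .
\]

The result for the scattering map needs a geometric hypothesis, which holds for every metric covered by \cite[Definition~1.1]{Jia}.

\begin{definition}\label{def:convex}
The family $g$ \emph{admits a convex function} if, for each $t$, some closed Euclidean ball $B$ containing the support of $g(t)-g_0$ carries a smooth function whose Hessian with respect to $g(t)$ is positive definite.
\end{definition}

The 1-cusp spaces $H^{m,r}_{\oc}$ and the parabolic spaces $H^{m,r}_{\ps}$ in the following statements are recalled in Section~\ref{sec:spaces}.

\begin{thm}\label{thm:S}
Let $n\ge3$ and let $g$ admit a convex function. If $S_1-S_2$ is compact from $L^2(\R^n)$ to $H^{m,1}_{\oc}(\R^n)$ for some $m\in\R$, then $V_1=V_2$.
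\end{thm}

\begin{thm}\label{thm:P}
Let $n\ge1$. If, for one choice of sign and some $r\in\R$, the operator $\Poi^{(1)}_\pm-\Poi^{(2)}_\pm$ is compact from $L^2(\R^n)$ to $H^{3/2,r}_{\ps}(\R^{n+1})$, then $V_1=V_2$.
\end{thm}

\begin{remark}
For real potentials, Theorem~\ref{thm:S} is \cite[Theorem~1.2]{Jia}. For complex potentials, the argument there recovers only the real part \cite[Remark~6.3]{Jia}. Theorem~\ref{thm:P} is \cite[Theorem~1.5]{Jia}, where it is stated for $n\ge3$. It does not need a convex function.
\end{remark}

\subsection{Strategy of the proof}

Put $W=V_1-V_2$. Given a time $t_0$ and a unit speed geodesic $\gamma$ of $g(t_0)$, we write down a Gaussian $v$ of width $h^{1/2}$ that runs along $\gamma$ with speed $1/h$. It crosses the perturbation during a time window of length $O(h)$, and it is an exact free solution before and after this window.

Let $w$ be the difference of the solutions of $P_1u=0$ and $P_2u=0$ that have the same incoming data as $v$. After a conjugation by the volume factor, differentiating the $L^2$ product of $w$ and $v$ in time gives
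\begin{equation}\label{eq:intro}
(w(t),v(t))=-ih\int_{-\infty}^{(t-t_0)/h}W(t_0,\gamma(s))\,ds+O(h^{3/2}).
\end{equation}
The beam itself is only accurate to $O(h^{1/2})$, which is larger than the main term in \eqref{eq:intro}. This is enough because its error is always multiplied by a quantity of size $O(h)$.

Both theorems follow from \eqref{eq:intro}. The incoming data tend weakly to zero, so either compactness hypothesis forces the left side to be $o(h)$. For the Poisson operator this happens in mean square across the window, and differentiating the integral gives $W=0$. For the scattering map it happens at $t=T$, so the X-ray transform of $W(t_0,\cdot)$ vanishes.

Section~\ref{sec:prelim} collects definitions and the energy inequality, and Section~\ref{sec:beam} proves \eqref{eq:intro}. Theorems~\ref{thm:P} and~\ref{thm:S} are deduced in Sections~\ref{sec:P} and~\ref{sec:S}. We quote the well-posedness of the Cauchy problem and, in the last step of Theorem~\ref{thm:S}, known uniqueness theorems for the X-ray transform. The proof in \cite{Jia} ends by quoting the weighted version of the same injectivity theorem.

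\subsection{Literature review}

Gell-Redman, Gomes and Hassell \cite{GGH} developed the scattering theory of these operators. Hassell and Jia \cite{HJ} built two calculi of Fourier integral operators, containing the microlocalized Poisson operators and the scattering map, and Jia used them to determine the metric \cite{JiaMetric} and the potential \cite{Jia}. The proof in \cite{Jia} computes subleading symbols of the Poisson parametrices, composes them, and chooses microlocal cutoffs so that the weight in the resulting X-ray transform does not vanish. That approach also describes the structure of $S_1-S_2$ and addresses the sharpness of the orders $1$ and $3/2$, which we do not discuss. No result of these four papers is used below.

Our tools are classical. Recovering line integrals of a potential from fast wave packets is the method of Enss and Weder \cite{EW}; see also \cite{Weder}. The beam is the standard one of Hagedorn \cite{Hagedorn}, Ralston \cite{Ralston} and Combescure--Robert \cite{CR}, with an extra phase that accounts for the time dependence of $g$. We include its construction for completeness.

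Two earlier uses of Gaussians are close to ours. Tetlow \cite{Tetlow} combined higher order Gaussian beams with the X-ray theorem of \cite{PSUZ} to recover time-dependent coefficients from the Dirichlet-to-Neumann map of a Schr\"odinger equation with a static metric. Nicoleau \cite{Nicoleau} used the Gaussian states of Ingremeau \cite{Ingremeau} for semiclassical inverse scattering at fixed energy. The contribution of the present article is to show that a lowest order beam already detects the compactness conditions of \cite{Jia}.

\section{Function spaces and the energy inequality}\label{sec:prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^n)$ with Lebesgue measure. The inner product is linear in the first slot, and $\la\zeta\ra=(1+|\zeta|^2)^{1/2}$.

\subsection{The 1-cusp and parabolic Sobolev spaces}\label{sec:spaces}

In terms of $x=1/|\zeta|$ and angular coordinates $\omega$, the 1-cusp vector fields are generated near infinity by $x^3\partial_x$ and $x\partial_\omega$. A global set of generators is
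\begin{equation}\label{eq:fields}
\la\zeta\ra^{-1}\partial_{\zeta_k},\qquad \la\zeta\ra^{-1}(\zeta_k\partial_{\zeta_l}-\zeta_l\partial_{\zeta_k}),\qquad 1\le k,l\le n .
\end{equation}
For an integer $m\ge0$, the norm of $f$ in $H^{m,r}_{\oc}$ is the sum of the norms $\|\la\zeta\ra^rX_1\cdots X_kf\|$ over all products of $0\le k\le m$ of these fields. The space $H^{-m,-r}_{\oc}$ is its dual for the $L^2$ pairing, and the other orders are obtained by interpolation. The spaces shrink as $m$ increases. We normalize so that $H^{0,0}_{\oc}=L^2(\R^n)$, as for the half-densities used in \cite{Jia}; Remark~\ref{rem:density} shows that the choice of density does not affect Theorem~\ref{thm:S}.

A distribution $u$ lies in $H^{m,r}_{\ps}(\R^{n+1})$ if the spacetime Fourier transform of $\la(t,z)\ra^ru$ is square integrable after multiplication by $(1+\tau^2+|\zeta|^4)^{m/4}$. We need only the following immediate consequence: for $\chi\in C_c^\infty(\R^{n+1})$,
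\begin{equation}\label{eq:ps}
\|\chi u\|_{L^2(\R;H^{3/2}(\R^n))}\le C\|u\|_{H^{3/2,r}_{\ps}} .
\end{equation}

\subsection{The energy inequality}

Let $\mu=(\det g)^{1/4}$, which equals $1$ for $|z|\ge R$ and for $|t|\ge T$. The product rule gives
\[
\tilde P_j:=\mu P_j\mu^{-1}=D_t+A+U_j,\qquad A=\sum_{k,l}D_{z_k}g^{kl}(t,z)D_{z_l},\qquad U_j=V_j-\mu^{-1}(D_t+A)\mu .
\]
Thus $U_j$ is smooth and supported in $\{|t|\le T,\ |z|\le R\}$, and $U_1-U_2=W$. The formal adjoint of $\tilde P_j$ is $\tilde P_j^*=D_t+A+\overline{U_j}$.

For each $t$, the operator $A$ is self-adjoint on $L^2(\R^n)$ with domain $H^2(\R^n)$. Moreover $U_j$ is bounded, and $(A+U_j)f$ is $C^1$ in $t$ for every $f\in H^2$. By Kato's theorem for generators with a constant domain (\cite{Kato}, \cite[Chapter~5, Theorem~4.8]{Pazy}), the Cauchy problem for $\tilde P_j$ is well posed in $L^2$ in both time directions, and $H^2$ data give solutions in $C(\R;H^2)\cap C^1(\R;L^2)$.

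Any $u$ in this last space satisfies
\[
\tfrac{d}{dt}\|u\|^2\le2\|\tilde P_ju\|\,\|u\|+2\sup|U_j|\,\|u\|^2,
\]
because $A$ is symmetric. If $u(-T)=0$, Gronwall's lemma yields
\begin{equation}\label{eq:energy}
\|u(t)\|\le C\int_{-T}^t\|\tilde P_ju(t')\|\,dt',\qquad |t|\le T .
\end{equation}

\section{The Gaussian beam and the main identity}\label{sec:beam}

Fix $t_0\in(-T,T)$ and a unit speed geodesic $\gamma:\R\to\R^n$ of $g(t_0)$. Since $g(t_0)$ is non-trapping, there is $L>0$ such that $|\gamma(s)|\ge R+1$ for $|s|\ge L$, and $\gamma$ is a straight ray on each of these two half-lines. For small $h>0$ we set
\[
s=\frac{t-t_0}{h},\qquad y=z-\gamma(s),\qquad I_h=[t_0-Lh,\,t_0+Lh]\subset(-T,T).
\]
Constants may depend on $g,V_j,t_0,\gamma$, but not on $h$, $t$ or $z$. A dot denotes $d/ds$, and $O(h^\infty)$ means $O(h^k)$ for every $k$.

\subsection{Construction of the beam}

Let $H(t,z,\zeta)=\sum g^{kl}(t,z)\zeta_k\zeta_l$ and $p(s)=\frac12g(t_0,\gamma(s))\dot\gamma(s)$. When $H$ or one of its derivatives appears without arguments, it is evaluated at $(t_0,\gamma(s),p(s))$. Then
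\[
\dot\gamma=H_\zeta,\qquad \dot p=-H_z,\qquad H=\tfrac14,\qquad p\cdot\dot\gamma=\tfrac12 .
\]
Let the $n\times n$ matrices $Y(s),N(s)$ solve the linearized equations
\[
\dot Y=H_{\zeta z}Y+H_{\zeta\zeta}N,\qquad \dot N=-H_{zz}Y-H_{z\zeta}N,\qquad Y(0)=\mathrm{Id},\quad N(0)=i\,\mathrm{Id},
\]
where $(H_{\zeta z})_{kl}=\partial_{\zeta_k}\partial_{z_l}H$ and $H_{z\zeta}=H_{\zeta z}^{\mathsf T}$. The left sides of the following identities have derivative zero, so
\[
Y^{\mathsf T}N-N^{\mathsf T}Y=0,\qquad Y^*N-N^*Y=2i\,\mathrm{Id}.
\]
The second identity gives $|\xi|^2\le|Y\xi|\,|N\xi|$ for $\xi\in\C^n$. Hence $Y$ is invertible and $\|Y^{-1}\|\le\|N\|$. The matrix $M=NY^{-1}$ is symmetric by the first identity, and
\begin{equation}\label{eq:riccati}
\im M=(Y^{-1})^*Y^{-1},\qquad \dot M+H_{zz}+H_{z\zeta}M+MH_{\zeta z}+MH_{\zeta\zeta}M=0 .
\end{equation}
For $|s|\ge L$ the equations reduce to $\dot Y=2N$ and $\dot N=0$. Therefore
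\begin{equation}\label{eq:bounds}
|p|+\|Y^{-1}\|+\|M\|\le C,\qquad \|Y\|\le C\la s\ra,\qquad s\in\R .
\end{equation}

Choosing a continuous square root of $\det Y$, we define the beam by
\begin{equation}\label{eq:beam}
\begin{gathered}
v(t,z)=h^{-n/4}a(s)\,e^{i\phi(s,z)/h},\qquad \phi=\frac s4+p\cdot y+\frac12My\cdot y,\\
a(s)=\pi^{-n/4}(\det Y(s))^{-1/2}\exp\Big(-i\int_0^s\sigma\,\partial_tH(t_0,\gamma(\sigma),p(\sigma))\,d\sigma\Big).
\end{gathered}
\end{equation}
It is a smooth function of $t$ with values in the Schwartz space, and it does not depend on the potentials.

\begin{prop}\label{prop:beam}
The beam has the following properties.
\begin{enumerate}
\item[(a)] $\|v(t)\|=1$ for all $t$, and $\||y|^kv(t)\|\le C_kh^{k/2}$ for $t\in I_h$ and $k\ge0$.
\item[(b)] $\|(D_t+A)v(t)\|\le Ch^{-1/2}$ for $t\in I_h$.
\item[(c)] $P_0v=0$ for $t\notin I_h$. Moreover $\partial_z^\alpha v=O(h^\infty)$ for $|\alpha|\le2$, uniformly for $t\in[-T,T]\setminus I_h$ and $|z|\le R$.
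\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:riccati},
\begin{equation}\label{eq:modulus}
|v|^2=(\pi h)^{-n/2}|\det Y|^{-1}\exp\big(-|Y^{-1}y|^2/h\big).
\end{equation}
This is a Gaussian probability density, since $\det\im M=|\det Y|^{-2}$. Part (a) follows by rescaling $y$.

For (b), direct differentiation gives
\begin{equation}\label{eq:wkb}
\frac{(D_t+A)v}{v}=\frac1{h^2}\Big(\partial_s\phi+H(t,z,\nabla\phi)\Big)-\frac ih\Big(\frac{\dot a}{a}+\sum_{k,l}\partial_{z_k}\big(g^{kl}(t,z)\partial_{z_l}\phi\big)\Big),
\end{equation}
where $\nabla\phi=p+My$. Consider the Taylor expansion of $\partial_s\phi+H(t_0,z,\nabla\phi)$ at $y=0$. Its constant term is $\frac14-p\cdot\dot\gamma+H=0$. Its linear term is $(\dot p+H_z+M(H_\zeta-\dot\gamma))\cdot y=0$. Its quadratic term vanishes by \eqref{eq:riccati}. The function grows at most quadratically in $y$, and $g-g_0$ has compact support. So, uniformly for $|s|\le L$ and $y\in\R^n$,
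\begin{align*}
\partial_s\phi+H(t_0,z,\nabla\phi)&=O(|y|^3),\\
H(t,z,\nabla\phi)-H(t_0,z,\nabla\phi)&=hs\,\partial_tH+O(h|y|+h^2),\\
\sum_{k,l}\partial_{z_k}\big(g^{kl}(t,z)\partial_{z_l}\phi\big)&=\tfrac12\tr(H_{\zeta z}+H_{\zeta\zeta}M)+O(|y|+h).
\end{align*}
On the other hand, $\dot YY^{-1}=H_{\zeta z}+H_{\zeta\zeta}M$, so the definition of $a$ gives
\begin{equation}\label{eq:transport}
\dot a/a=-\tfrac12\tr(H_{\zeta z}+H_{\zeta\zeta}M)-is\,\partial_tH .
\end{equation}
The explicit terms cancel in \eqref{eq:wkb}, leaving
\[
|(D_t+A)v|\le C\big(h^{-2}|y|^3+h^{-1}|y|+1\big)|v| .
\]
Now (b) follows from (a).

For (c), let $|s|\ge L$. The metric is Euclidean near $\gamma(s)$ at all times. By the Taylor expansion above, the quadratic polynomial $\partial_s\phi+|\nabla\phi|^2$ vanishes to third order at $y=0$, so it is identically zero. Also \eqref{eq:transport} reads $\dot a/a+\tr M=0$. Formula \eqref{eq:wkb} with $g_0$ in place of $g$ thus gives $P_0v=0$.

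If in addition $|z|\le R$, then $|y|\ge c\la s\ra$ with $c>0$, because $\gamma$ moves along straight rays that stay outside $\{|z|<R+1\}$. By \eqref{eq:bounds}, $|Y^{-1}y|$ is then bounded below and $|\det Y|^{-1}$ is bounded above. So \eqref{eq:modulus} gives $|v|\le Ch^{-n/4}e^{-c'/h}$ with $c'>0$. For $|t|\le T$ we have $|y|\le C/h$, so derivatives in $z$ cost only powers of $1/h$.
\end{proof}

\subsection{The asymptotic data of the beam}

By Proposition~\ref{prop:beam}(c), the function $e^{it|\zeta|^2}\hat v(t,\zeta)$ is independent of $t$ on each half-line $\pm(t-t_0)\ge Lh$. We denote its two values by $f_h^\pm(\zeta)$.

\begin{lmm}\label{lmm:norms}
For every $r\in\R$ and every integer $m\ge0$,
\[
\|v(t)\|_{H^r(\R^n)}\le Ch^{-r}\quad(t\in I_h),\qquad \|f_h^\pm\|_{H^{m,r}_{\oc}}\le Ch^{-r}.
\]
In particular $f_h^-\to0$ weakly in $L^2(\R^n)$ as $h\to0$.
\end{lmm}

\begin{proof}
For $|s|\le L$ the functions $G_s(y)=a(s)e^{iM(s)y\cdot y/2}$ form a bounded subset of the Schwartz space, and
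\[
\hat v(t,\zeta)=e^{is/4h}e^{-i\gamma(s)\cdot\zeta}\,h^{n/4}\widehat{G_s}(\eta),\qquad \eta=h^{1/2}\big(\zeta-p(s)/h\big).
\]
Since $h\zeta=p+h^{1/2}\eta$ and $|p|$ is bounded above and below,
\[
C^{-1}\la\eta\ra^{-2}\le h\la\zeta\ra\le C\la\eta\ra .
\]
For the lower bound, note that either $h^{1/2}|\eta|\le|p|/2$, in which case $h|\zeta|\ge|p|/2$, or else $h>|p|^2/(4|\eta|^2)$. Changing variables from $\zeta$ to $\eta$, we obtain
\begin{equation}\label{eq:weight}
\big\|\la\zeta\ra^rh^{n/4}(\partial^\alpha\widehat{G_s})(\eta)\big\|_{L^2(d\zeta)}\le C_{\alpha,r}h^{-r}.
\end{equation}
The case $\alpha=0$ is the estimate for $v$.

Next take $s=\pm L$. Up to a constant of modulus one,
\[
f_h^\pm=e^{i\psi}h^{n/4}\widehat{G_{\pm L}}(\eta),\qquad \psi=(t_0\pm Lh)|\zeta|^2-\gamma(\pm L)\cdot\zeta .
\]
Let $X$ be one of the fields \eqref{eq:fields}. Its coefficients are bounded together with all their derivatives. The same holds for $X\psi$, uniformly in $h$, because rotations annihilate $|\zeta|^2$. Hence $X_1\cdots X_kf_h^\pm$ is a finite sum of terms $h^{n/4}(\partial^\alpha\widehat{G_{\pm L}})(\eta)$ with uniformly bounded coefficients, and \eqref{eq:weight} gives the second estimate.

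Finally, $f_h^-$ is bounded in $L^2$ and $\|\la\zeta\ra^{-1}f_h^-\|\le Ch$, which gives the weak convergence.
\end{proof}

\subsection{The main identity}

Set
\[
u_j=\mu\,\Poi_-^{(j)}f_h^-,\qquad w=u_1-u_2,\qquad J(s)=\int_{-\infty}^sW(t_0,\gamma(\sigma))\,d\sigma .
\]
Then $\tilde P_ju_j=0$ and $u_j(-T)=v(-T)$. Consequently $\tilde P_1w=-Wu_2$ and $w(-T)=0$.

\begin{prop}\label{prop:main}
We have $\|w(t)\|\le Ch$ for $t\in I_h$. Uniformly for $|t|\le T$,
\begin{equation}\label{eq:main}
(w(t),v(t))=-ihJ\Big(\frac{t-t_0}h\Big)+O(h^{3/2}).
\end{equation}
\end{prop}

\begin{proof}
The operators $\tilde P_2$ and $\tilde P_1^*$ differ from $D_t+A$ by bounded functions, and they agree with $P_0$ for $|z|\ge R$. By Proposition~\ref{prop:beam},
\begin{equation}\label{eq:errors}
\|\tilde P_2v(t)\|+\|\tilde P_1^*v(t)\|+\|Wv(t)\|=
\begin{cases}O(h^{-1/2}),&t\in I_h,\\ O(h^\infty),&t\in[-T,T]\setminus I_h.\end{cases}
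\end{equation}
Applying \eqref{eq:energy} to $u_2-v$, we find that $\|u_2-v\|$ is $O(h^\infty)$ before $I_h$ and $O(h^{1/2})$ on all of $[-T,T]$. So $\|Wu_2\|$ is $O(h^\infty)$ before $I_h$ and $O(1)$ on $[-T,T]$. Applying \eqref{eq:energy} to $w$ then shows that $\|w\|$ is $O(h)$ on $I_h$ and $O(1)$ on $[-T,T]$.

Since $A$ is symmetric, $D_t(w,v)=(\tilde P_1w,v)-(w,\tilde P_1^*v)$. That is,
\begin{equation}\label{eq:green}
\frac d{dt}(w,v)=-i(u_2,\overline Wv)-i(w,\tilde P_1^*v).
\end{equation}
Outside $I_h$, both terms are $O(h^\infty)$ by \eqref{eq:errors}, and $W(t_0,\gamma(s))=0$. On $I_h$, the second term is $O(h\cdot h^{-1/2})$. For the first term we use $|W(t,z)-W(t_0,\gamma(s))|\le C(h+|y|)$ and Proposition~\ref{prop:beam}(a):
\[
(u_2,\overline Wv)=(Wv,v)+O(h^{1/2})=W(t_0,\gamma(s))+O(h^{1/2}).
\]
Integrating \eqref{eq:green} from $-T$ to $t$, with $dt=h\,ds$ and $|I_h|=2Lh$, gives \eqref{eq:main}.
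\end{proof}

\section{Determining the potential by the Poisson operator}\label{sec:P}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
It suffices to treat $\Poi_-$. Indeed, the substitution $u(t,z)\mapsto\overline{u(-t,z)}$ replaces $g(t)$ by $g(-t)$ and $V_j(t,z)$ by $\overline{V_j(-t,z)}$. It exchanges incoming and outgoing data through the map $f(\zeta)\mapsto\overline{f(-\zeta)}$, and it preserves the norms in the statement.

Fix $t_0$ and $\gamma$ as in Section~\ref{sec:beam}. Choose a real $\chi\in C_c^\infty(\R^{n+1})$ equal to $1$ on $\{t_0\}\times\gamma([-L,L])$. Since $f_h^-\to0$ weakly, the compactness hypothesis and \eqref{eq:ps}, applied with the cutoff $\chi\mu$, give
\begin{equation}\label{eq:small}
\int_\R\|\chi w(t)\|_{H^{3/2}}^2\,dt\longrightarrow0\qquad(h\to0).
\end{equation}
For $t\in I_h$ we have $|1-\chi|\le C(h+|y|)$, so $\|(1-\chi)v\|\le Ch^{1/2}$. Lemma~\ref{lmm:norms} and the bound $\|w\|\le Ch$ now give
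\[
|(w,v)|\le\|\chi w\|_{H^{3/2}}\|v\|_{H^{-3/2}}+\|w\|\,\|(1-\chi)v\|\le Ch^{3/2}\big(\|\chi w\|_{H^{3/2}}+1\big).
\]
By \eqref{eq:main}, it follows that $|J(s)|^2\le Ch\big(\|\chi w(t)\|^2_{H^{3/2}}+1\big)$ for $|s|\le L$. Integrating in $s$ and using $h\,ds=dt$, we get
\[
\int_{-L}^L|J(s)|^2\,ds\le C\int_{I_h}\|\chi w(t)\|_{H^{3/2}}^2\,dt+Ch .
\]
The left side does not depend on $h$, and the right side tends to zero by \eqref{eq:small}. Hence $J=0$ on $[-L,L]$, and $W(t_0,\gamma(0))=J'(0)=0$. Since $t_0\in(-T,T)$ and $\gamma(0)\in\R^n$ are arbitrary, $W=0$.
\end{proof}

\section{Determining the potential by the scattering map}\label{sec:S}

\subsection{Preliminaries on the X-ray transform}

The convex function enters only through the injectivity theorem of Uhlmann and Vasy \cite{UV}. We use it in the form given by Paternain, Salo, Uhlmann and Zhou, taking the connection, the Higgs field and the one-form in their statement to be zero.

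\begin{thm}[{\cite[Theorem~1.6]{PSUZ}}]\label{thm:xray}
Let $B$ be a compact connected Riemannian manifold of dimension at least $3$ with strictly convex boundary, carrying a smooth strictly convex function. If $F\in C^\infty(B;\C)$ has zero integral over every geodesic with endpoints on $\partial B$, then $F=0$.
\end{thm}

Definition~\ref{def:convex} does not ask the ball to contain the supports of the potentials. To allow for this we use Helgason's support theorem \cite[Chapter~I, Theorem~2.6]{Helgason}: if $n\ge2$ and $F\in C_c(\R^n)$ has zero integral over every hyperplane disjoint from a closed ball, then $F$ vanishes outside that ball.

\subsection{The proof of Theorem~\ref{thm:S}}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Fix $t_0$ and $\gamma$ as in Section~\ref{sec:beam}. At time $T$ we have $\mu=1$, so \eqref{eq:data} gives
\[
\hat w(T)=e^{-iT|\zeta|^2}(S_1-S_2)f_h^-,\qquad \hat v(T)=e^{-iT|\zeta|^2}f_h^+ .
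\]
By Plancherel's theorem, \eqref{eq:main} at $t=T$ becomes
\begin{equation}\label{eq:formula}
\big((S_1-S_2)f_h^-,f_h^+\big)=-i(2\pi)^nh\int_\R W(t_0,\gamma(s))\,ds+O(h^{3/2}).
\end{equation}

Choose an integer $k\ge0$ with $-k\le m$. Then $S_1-S_2$ is compact from $L^2$ to $H^{-k,1}_{\oc}$, so $(S_1-S_2)f_h^-\to0$ in that space. By duality and Lemma~\ref{lmm:norms},
\[
\big|\big((S_1-S_2)f_h^-,f_h^+\big)\big|\le C\|(S_1-S_2)f_h^-\|_{H^{-k,1}_{\oc}}\|f_h^+\|_{H^{k,-1}_{\oc}}=o(h).
\]
Comparing with \eqref{eq:formula}, we see that $F=W(t_0,\cdot)$ has zero integral over every complete geodesic of $g(t_0)$.

Let $B$ be the ball of Definition~\ref{def:convex} at time $t_0$. Lines that miss $B$ are geodesics of $g(t_0)$, and a hyperplane that misses $B$ is a union of parallel such lines. By Fubini's theorem and the support theorem, $F$ vanishes outside $B$.

The metric $g(t_0)$ agrees with $g_0$ to infinite order on $\partial B$, so $\partial B$ is strictly convex. A geodesic of $B$ with endpoints on $\partial B$ continues as two straight rays outside $B$, so $F$ has zero integral over it. Theorem~\ref{thm:xray} gives $F=0$. Since $t_0\in(-T,T)$ is arbitrary, $V_1=V_2$.
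\end{proof}

\begin{remark}\label{rem:density}
The same proof applies if $S_1-S_2$ is compact from $H^{0,r}_{\oc}$ to $H^{m,r+1}_{\oc}$ for some $r\ge0$. By Lemma~\ref{lmm:norms}, $h^rf_h^-$ tends weakly to zero in $H^{0,r}_{\oc}$ and $\|f_h^+\|_{H^{k,-r-1}_{\oc}}\le Ch^{r+1}$, so the pairing in \eqref{eq:formula} is again $o(h)$. Measuring scalar functions against the 1-cusp density, which is comparable to $\la\zeta\ra\,d\zeta$, corresponds to $r=1/2$. Using that density only in the target space strengthens the hypothesis of Theorem~\ref{thm:S}.
\end{remark}

\begin{remark}
Formula \eqref{eq:formula} holds in every dimension and for every non-trapping family $g$, and the states $f_h^\pm$ do not depend on the potentials. With $V_2=0$, it computes the X-ray transform of $V_1(t_0,\cdot)$ from $S_1$ and the metric. In particular, the conclusion of Theorem~\ref{thm:S} holds whenever the unweighted X-ray transform of each $g(t)$ is injective on $C_c^\infty(\R^n)$.
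\end{remark}

\end{document}
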